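# The First Law of Causal Diamonds in (A)dS Beyond Linear Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The first law of causal diamonds equates the area deficit of the edge, at fixed volume, with the conformal Killing energy of matter. Being linear, it does not register gravitational waves. We extend it to small but finite perturbations of a diamond of any size in Minkowski, de Sitter or Anti-de Sitter spacetime, in any dimension $d\ge4$, with an edge that need not be spherical. Two new terms appear. One is a gravitational energy, which we compute in closed form and show to be positive. The other has the opposite sign and vanishes when the edge has constant mean curvature. For matter with non-negative energy density we prove that the remainder is of higher order in these energies. Hence, among nearby diamonds with given volume and constant mean curvature edge, the maximally symmetric one has strictly the largest area. In four dimensions the gravitational energy is bounded below by the conformal energy of the gravitons, with equality for time-symmetric data. In flat spacetime the latter is, up to the temperature, the relative entropy of the corresponding coherent state.

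## 1 Introduction

The first laws for black holes [1] and cosmological horizons [2] say that the horizon area is stationary when the appropriate conserved quantities are held fixed. Whether the area is a maximum, as an equilibrium entropy should be, is decided at the next order. For Killing horizons the second variation is the canonical energy of Hollands and Wald [3], and in the AdS-Rindler wedge this energy has been identified with a relative entropy [4, 5].

A generic causal diamond has no Killing horizon, but a maximally symmetric one obeys a first law nonetheless. This was found in flat spacetime by Jacobson [6]. Jacobson and Visser [7] established it for all maximally symmetric diamonds, in the form

$$
\delta H^{\rm mat}_\zeta=\frac{1}{8\pi G}\left(-\kappa\,\delta A+\kappa k\,\delta V-V_\zeta\,\delta\Lambda\right).\tag{1.1}
$$

Here $\zeta$ is the conformal Killing vector of the diamond, $\kappa$ its surface gravity, and $H^{\rm mat}_\zeta$ the associated matter energy. The edge has area $A$ and mean curvature $k$. The maximal slice has volume $V$, and $V_\zeta$ is that volume weighted by $|\zeta|$.

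Beyond first order the situation has been unclear. The authors of [7] expected the free energy of the diamond to be a maximum, but left its second variation open. Jacobson, Senovilla and Speranza [8] computed the second order area deficit of infinitesimal vacuum balls. They found that it depends on the shape of the ball, and that for geodesic balls it has no definite sign in general dimension (see also [9]). Miao and Tam [10] had earlier shown that, at fixed boundary metric and zero scalar curvature, the volume of a Euclidean ball of dimension three to five is a saddle point.

In this paper we derive a nonlinear extension of (1.1). Let $\bar A$ be the area of the maximally symmetric diamond with the same $V$ and $\Lambda$ as the given one, and set $\kappa=1$. For sufficiently small perturbations with non-negative matter energy density, we prove that

$$
\frac{\bar A-A}{8\pi G}=\mathcal E_{\rm mat}+\mathcal E_{\rm grav}-\mathcal E_{\rm edge}+O(\mathcal E^{\gamma}),\qquad \mathcal E:=\mathcal E_{\rm mat}+\mathcal E_{\rm grav}+\mathcal E_{\rm edge},\tag{1.2}
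$$

for any fixed $\gamma\in(1,\tfrac32)$. The first term is the matter energy of (1.1). The second is an explicit sum of squares that measures the gravitational field inside the diamond. The third is a squared norm of the non-uniform part of the mean curvature of the edge, and it accounts for the indefinite signs found in [8, 10]. When it vanishes, (1.2) implies the exact inequality $A\le\bar A$, with equality only for the maximally symmetric diamond.

In four dimensions we also compare $\mathcal E_{\rm grav}$ with the modular energy of gravitons. For conformal matter and coherent graviton states in flat spacetime, this gives at leading semiclassical order

$$
\Delta S_{\rm gen}\big|_V\le-S^{\rm mat}_{\rm rel}-S^{\rm graviton}_{\rm rel}\tag{1.3}
$$

when $\mathcal E_{\rm edge}=0$. The maximal vacuum entanglement property of [6] thus extends to gravitational waves.

Other work has taken (1.1) in different directions, including higher curvature gravity [11], the Euclidean partition function [12], and balance laws on the null boundary [13, 14]. These do not fix the sign of the area deficit at fixed volume beyond first order. In Riemannian geometry, the stationarity underlying (1.1) is the critical metric property of [10, 15]. Our use of a weighted scalar curvature integral to prove local rigidity follows Fischer and Marsden [16] and Brendle and Marques [17]. The comparison theorems in [17–20] prescribe the boundary metric, which is left free here. For asymptotically flat three-dimensional slices, the isoperimetric deficit is known to be non-negative without any smallness assumption [21], by a Hawking mass argument special to that dimension. To our knowledge the law (1.2), the inequality for finite diamonds in $d>4$, and the relation (1.3) are new.

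Section 2 sets up the geometry, and Sec. 3 derives the law. Its thermodynamic consequences are discussed in Sec. 4 and two limiting cases in Sec. 5. Section 6 lists some open questions. The bound on the remainder is proved in Appendix A, and the identities needed in four dimensions are derived in Appendix B.

## 2 Causal diamonds near maximal symmetry

Let $m=d-2\ge2$ be the dimension of the edge, and let $\lambda=2\Lambda/[m(m+1)]$. The maximal slice of a maximally symmetric diamond is a ball $\Sigma=\{r\le r_0\}$ with metric

$$
\bar g=dr^2+s(r)^2d\Omega_m^2,\qquad s''=-\lambda s,\quad s(0)=0,\quad s'(0)=1.\tag{2.1}
$$

Note that $r$ is proper distance. We write $\eta=s'/s$, so that $\eta'=-1/s^2$ and $\eta^2+\lambda=1/s^2$. The edge has area radius $R=s(r_0)$, area $\bar A$ and mean curvature $k=m\eta(r_0)$, and it encloses volume $\bar V$. In de Sitter space we allow any ball up to and including the whole static patch, so $k\ge0$.

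With unit surface gravity, the norm $N=|\zeta|$ on $\Sigma$ satisfies

$$
N(r_0)=0,\qquad N'=-\frac sR,\qquad \nabla_a\nabla_bN=-\frac{s'}{R}\,\bar g_{ab},\qquad \frac{s'}{R}=\lambda N+\frac km.\tag{2.2}
$$

A nearby diamond is the domain of dependence of smooth initial data $(g_{ab},K_{ab})$ on $\Sigma$ with $K^a{}_a=0$. Its edge is still at $r=r_0$, so the shape of the edge is encoded in $g$. The Hamiltonian constraint reads

$$
\mathcal R-2\Lambda=K_{ab}K^{ab}+16\pi G\rho,\tag{2.3}
$$

where $\mathcal R$ is the scalar curvature of $g$ and $\rho$ is the matter energy density.

The level sets of $r$ have outward unit normal $\nu$, second fundamental form $H_{AB}$, mean curvature $H$ and covariant derivative $D_A$. All components refer to an orthonormal frame $(\nu,e_A)$. A normal displacement $f$ of the background edge changes its mean curvature by $\mathcal Jf$, where $\mathcal J=-D^2-m/R^2$.

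We expand perturbations in scalar, transverse vector and transverse traceless tensor harmonics $Y,\mathbb V_A,\mathbb T_{AB}$, orthonormal on the unit sphere [22, 23]. There are no tensor harmonics when $d=4$. The eigenvalues of minus the Laplacian on the unit sphere are $j$, $j-1$ and $j-2$, respectively, where

$$
j=\ell(\ell+m-1),\qquad J:=j-m=(\ell-1)(\ell+m).\tag{2.4}
$$

In particular $\mathcal JY=(J/R^2)Y$.

For a metric perturbation $h$, let $E_{ab}=\delta(\mathcal R_{ab}-m\lambda g_{ab})$. In vacuum this is the electric part of the linearized Weyl tensor. For each harmonic with $\ell\ge2$ we define a gauge invariant function of $r$,

$$
\Phi=-\frac{s^{m+1}}{m-1}\oint E_{\nu\nu}Y\,d\Omega,\qquad \beta=\frac{2s^2}{J}\oint E_{\nu A}\mathbb V^A d\Omega,\qquad t=\oint h_{AB}\mathbb T^{AB}d\Omega.\tag{2.5}
$$

Our results involve two non-negative quadratic forms. The first is

$$
\begin{aligned}
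P[h]=\int_0^{r_0}\!dr\,N\Bigg[&\sum_Y\frac{m(m-1)}{jJ}\,s^{2-m}\Big(\Phi'^2+\frac{j\Phi^2}{s^2}\Big)\\
&+\sum_{\mathbb V}\frac J2\,s^{m-2}\beta^2+\sum_{\mathbb T}\frac{s^m}{4}\Big(t'^2+\frac{jt^2}{s^2}\Big)\Bigg],
\end{aligned}\tag{2.6}
$$

with all sums over $\ell\ge2$. The second acts on a function $H$ on the edge, through its $\ell\ge2$ part $H_{\ge2}$:

$$
X[H]=\oint_{\partial\Sigma}H_{\ge2}\,\mathcal J^{-1}H_{\ge2}\;d\bar A.\tag{2.7}
$$

## 3 Nonlinear mechanics of causal diamonds

We first express the first law as the stationarity of a functional of the spatial metric. We then compute the second variation of this functional, and finally pass to finite perturbations.

### 3.1 The first law as a stationarity condition

Holding the function $N$ and the constant $k$ fixed, define

$$
I[g]=\int_\Sigma N(\mathcal R-2\Lambda)\,dV+2(A-kV).\tag{3.1}
$$

We use $\delta\mathcal R=\nabla^a\nabla^bh_{ab}-\nabla^2h^a{}_a-\mathcal R^{ab}h_{ab}$ and integrate by parts twice. Since $N$ vanishes on the edge, the variation about any metric is

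$$
\delta I=\int_\Sigma\mathcal G^{ab}h_{ab}\,dV+\oint_{\partial\Sigma}\big(1+\nu(N)\big)\,h^A{}_A\,dA,\tag{3.2}
$$

where

$$
\mathcal G_{ab}=\nabla_a\nabla_bN-(\nabla^2N+k)g_{ab}-N\big(\mathcal R_{ab}-\tfrac12\mathcal Rg_{ab}+\Lambda g_{ab}\big).\tag{3.3}
$$

By (2.2), both terms in (3.2) vanish at $\bar g$. Together with (2.3), the statement $\delta I=0$ is the first law (1.1), with $\delta\Lambda/8\pi G$ counted as part of $\rho$.

### 3.2 Second variation

Write $I[\bar g+\epsilon h]=I[\bar g]+\epsilon^2Q[h]+O(\epsilon^3)$. Differentiating (3.2) gives

$$
Q[h]=\frac12\int_\Sigma h^{ab}\,\delta\mathcal G_{ab}\,dV+\frac14\oint_{\partial\Sigma}h_{\nu\nu}h^A{}_A\,dA.\tag{3.4}
$$

We evaluate this for smooth $h$ satisfying the linearized vacuum constraint $\delta\mathcal R=0$. When $\mathcal R=2\Lambda$, the components of (3.3) are

$$
\begin{aligned}
\mathcal G_{\nu\nu}&=-H\,\nu(N)-k-N\mathcal R_{\nu\nu},\\
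\mathcal G_{\nu A}&=D_A\,\nu(N)-N\mathcal R_{\nu A},\\
\mathcal G_{AB}&=\nu(N)(H_{AB}-H\delta_{AB})-\big(\nu(\nu(N))+k\big)\delta_{AB}-N\mathcal R_{AB}.
\end{aligned}\tag{3.5}
$$

Different harmonics do not mix in (3.4). After one integration by parts $Q$ is continuous in the Sobolev space $W^{1,2}(\Sigma)$, so we may treat one harmonic at a time.

#### 3.2.1 Displacements of the edge

Let $\xi$ be a vector field with normal component $f$ at the edge. Extend $h$ smoothly beyond $\Sigma$, and pull back $\bar g+\epsilon h$ by the flow of $\xi$ for a parameter time $\epsilon$. The result is $\bar g+\epsilon(h+\mathcal L_\xi\bar g)+O(\epsilon^2)$. The $O(\epsilon^2)$ term does not affect $I$ at second order, because $\bar g$ is a stationary point.

Since $\mathcal R-2\Lambda=O(\epsilon^2)$, the pullback changes the bulk term in (3.1) only at third order. The term $2(A-kV)$ changes at the rate $2\oint(H-k)f$, and after parameter time $\epsilon'$ we have $H-k=\epsilon\,\delta H[h]+\epsilon'\mathcal Jf$ to first order. Integrating over $\epsilon'$ gives

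$$
Q[h+\mathcal L_\xi\bar g]=Q[h]+\oint_{\partial\Sigma}f\,\big(2\,\delta H[h]+\mathcal Jf\big)\,dA.\tag{3.6}
$$

For $\ell\ge2$ the form $X[\delta H]$ changes by the same amount, because $\delta H\to\delta H+\mathcal Jf$. Hence $Q-X$ is invariant under all diffeomorphisms, including those that move the edge.

We may therefore compute $Q-X$ in Regge-Wheeler gauge. The vector field that takes a smooth $h$ to this gauge need not be smooth at the origin, but it obeys $\nabla^i\xi=O(r^{1-i})$. As $\dim\Sigma\ge3$, cutting it off near $r=0$ changes $\mathcal L_\xi\bar g$ by an arbitrarily small amount in $W^{1,2}$, so (3.6) still holds. The gauge fixed field satisfies $\nabla^ih=O(r^{-i})$, and all boundary terms at the origin below vanish.

#### 3.2.2 Tensor and vector modes

For $h_{AB}=t\,\mathbb T_{AB}$ we have $\delta H=0$ and

$$
\delta H_{AB}=\tfrac12t'\,\mathbb T_{AB},\qquad E_{AB}=\tfrac12\big(jt/s^2-t''-m\eta t'\big)\mathbb T_{AB}.
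$$

Equation (3.5) gives $\delta\mathcal G_{AB}=\frac12[s^{-m}(Ns^mt')'-Njt/s^2]\,\mathbb T_{AB}$, and so

$$
Q=-\frac14\int_0^{r_0}Ns^m\Big(t'^2+\frac{jt^2}{s^2}\Big)dr.\tag{3.7}
$$

A vector mode in Regge-Wheeler gauge has only the components $h_{\nu A}=\beta\,\mathbb V_A$. Then $\delta H=0$ and $\delta H_{AB}=-\beta D_{(A}\mathbb V_{B)}$. The Codazzi equation $\mathcal R_{\nu A}=D^BH_{AB}-D_AH$ yields $E_{\nu A}=J\beta\,\mathbb V_A/2s^2$, in agreement with (2.5). Since $\delta\mathcal G_{\nu A}=-NE_{\nu A}$,

$$
Q=-\frac J2\int_0^{r_0}Ns^{m-2}\beta^2\,dr.\tag{3.8}
$$

#### 3.2.3 Scalar modes

In Regge-Wheeler gauge $h=2Y(\alpha\,dr^2+\psi\,s^2d\Omega_m^2)$, where $\alpha$ and $\psi$ depend on $r$. Suppressing the factor $Y$, we have $\delta H=m(\psi'-\eta\alpha)$. The scalar curvature $\mathcal R_S$ of the spheres varies by $2(m-1)J\psi/s^2$. We set $Z=-s^{m+1}\delta H$.

With $u=1/|\nabla r|$, the Gauss equation and the radial decomposition of the scalar curvature are

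$$
\begin{aligned}
2\mathcal R_{\nu\nu}&=\mathcal R-\mathcal R_S+H^2-H_{AB}H^{AB},\\
\mathcal R&=\mathcal R_S-H^2-H_{AB}H^{AB}-2\nu(H)-2u^{-1}D^2u.
\end{aligned}
$$

Linearizing them with $\delta\mathcal R=0$ gives

$$
\Phi=Js^{m-1}\psi+\eta Z,\qquad Z'=-Js^{m-1}\big(\alpha+(m-1)\psi\big).\tag{3.9}
$$

Differentiating the first equation and using the second, we find

$$
\Phi'=Js^{m-1}(\psi'-\eta\alpha)-\frac{Z}{s^2}=-\frac{j}{m}\frac{Z}{s^2}.\tag{3.10}
$$

Thus $\Phi$ determines $Z$, $\psi$ and $\alpha$.

From (3.5), using $N''=\eta N'$,

$$
\begin{aligned}
\delta\mathcal G_{\nu\nu}&=-N'(\delta H-m\eta\alpha)-NE_{\nu\nu},\\
\delta\mathcal G^A{}_A&=-(m-1)N'(\delta H-m\eta\alpha)+mN'(\alpha'+2\eta\alpha)+NE_{\nu\nu}.
\end{aligned}
$$

Insert these in (3.4), which now reads

$$
Q=\int_0^{r_0}s^m\big(\alpha\,\delta\mathcal G_{\nu\nu}+\psi\,\delta\mathcal G^A{}_A\big)dr+mR^m\alpha\psi\big|_{r_0}.
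$$

Integrating the $\alpha'$ term by parts cancels the edge term. The terms in $\eta\alpha\psi$ cancel as well, leaving

$$
Q=-\int_0^{r_0}\Big[\frac ZR\big(2\alpha+(m-1)\psi\big)+(m-1)\frac{N\Phi}{s}(\psi-\alpha)\Big]dr.\tag{3.11}
$$

By (3.9),

$$
\begin{aligned}
2\alpha+(m-1)\psi&=-J^{-1}s^{1-m}\big[2Z'+(m-1)(\Phi-\eta Z)\big],\\
\psi-\alpha&=J^{-1}s^{1-m}\big[m\Phi-m\eta Z+Z'\big].
\end{aligned}
$$

Substituting these and using $s/R=-N'$, we obtain

$$
JQ=\int_0^{r_0}\Big[\frac1R\big(s^{1-m}Z^2\big)'-(m-1)\big(Ns^{-m}Z\Phi\big)'+(m-1)Ns^{-m}\big(Z\Phi'-m\Phi^2\big)\Big]dr.
$$

The first term integrates to $R^{m+2}\delta H(r_0)^2=JX[\delta H]$, and the second to zero. Eliminating $Z$ from the third with (3.10) gives

$$
Q=X[\delta H]-\frac{m(m-1)}{jJ}\int_0^{r_0}Ns^{2-m}\Big(\Phi'^2+\frac{j\Phi^2}{s^2}\Big)dr.\tag{3.12}
$$

#### 3.2.4 Low multipoles

For $\ell\le1$ we use linearized normal coordinates, in which $h_{\nu a}=0$ and $h=O(r^2)$. There are no tracefree tensors on the sphere with $\ell\le1$, so only $\psi$ remains. The second equation in (3.9) becomes

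$$
m(s^{m+1}\psi')'=(m-1)Js^{m-1}\psi.
$$

Its exponents at the origin are $-1$ and $1-m$ for $\ell=0$, and $0$ and $-m$ for $\ell=1$. No nonzero solution vanishes at $r=0$, so these modes are pure gauge.

By (3.6) they contribute $\oint f\mathcal Jf$. This is zero for $\ell=1$, while for $\ell=0$ we have $f=\delta V/\bar A$. Collecting all harmonics, we conclude that whenever $\delta\mathcal R=0$,

$$
Q[h]=-P[h]+X[\delta H]-\frac{m\,(\delta V)^2}{R^2\bar A}.\tag{3.13}
$$

### 3.3 The nonlinear first law

Define

$$
\mathcal E_{\rm mat}=\int_\Sigma N\rho\,dV,\qquad
\mathcal E_{\rm grav}=\frac{1}{16\pi G}\Big(\int_\Sigma NK_{ab}K^{ab}\,dV+P[g-\bar g]\Big),\qquad
\mathcal E_{\rm edge}=\frac{X[H]}{16\pi G}.\tag{3.14}
$$

Consider first a smooth family of data with $g-\bar g$ and $K$ of order $\epsilon$, and with $\rho$ of order $\epsilon^2$ and of either sign. Equations (2.3), (3.1) and (3.13) give

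$$
\frac{-\Delta A+k\,\Delta V}{8\pi G}=\mathcal E_{\rm mat}+\mathcal E_{\rm grav}-\mathcal E_{\rm edge}+\frac{m\,(\Delta V)^2}{16\pi GR^2\bar A}+O(\epsilon^3).\tag{3.15}
$$

An expansion along each family does not yet give an inequality in a neighborhood of $\bar g$. For that, the remainder must be bounded in terms of the energies themselves. We also need to specify how a finitely perturbed slice is identified with the background ball.

Let $g$ be close to $\bar g$. The geodesic leaving a point $o$ near the center in the direction $\theta$ meets the edge transversally, at some distance $r_0+f(\theta)$. To leading order, moving $o$ shifts $f$ by the corresponding $\ell=1$ harmonic. By the implicit function theorem, there is a unique $o$ near the center for which $f$ has no $\ell=1$ part. We assign the coordinates $(r,\theta)$ to the point

$$
\exp_o\!\big[(r+b(r)f(\theta))\,\theta\big],\tag{3.16}
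$$

where $b$ is a fixed smooth function equal to $0$ near $r=0$ and to $1$ near $r_0$. In the following statement, $h=g-\bar g$ and the energies (3.14) are evaluated in these coordinates.

**Nonlinear First Law.** *Fix a maximally symmetric diamond in $d\ge4$ dimensions and a number $\gamma\in(1,\frac32)$. There exist an integer $p$ and constants $\epsilon_0,C>0$ with the following property. Let $(g,K)$ be maximal initial data satisfying (2.3), with $\rho\ge0$, $V=\bar V$ and $\|g-\bar g\|_{C^p}\le\epsilon_0$. Then*

$$
\left|\frac{\bar A-A}{8\pi G}-\big(\mathcal E_{\rm mat}+\mathcal E_{\rm grav}-\mathcal E_{\rm edge}\big)\right|\le C\,\mathcal E^\gamma,\qquad \|h\|_{C^5}\le C\,\mathcal E^{\gamma/3},\tag{3.17}
$$

*where $\mathcal E$ is the sum of the three non-negative energies.*

The proof is in Appendix A.

### 3.4 Further remarks on the law

#### 3.4.1 Maximal area

Suppose that $\mathcal E_{\rm edge}=0$, as is the case if the edge has constant mean curvature. By (2.3), $\mathcal E$ tends to zero with $\epsilon_0$, so we may assume $C\mathcal E^\gamma\le\frac12\mathcal E$. Then

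$$
\bar A-A\ge4\pi G\,(\mathcal E_{\rm mat}+\mathcal E_{\rm grav})\ge0.\tag{3.18}
$$

If $A=\bar A$, then $\mathcal E=0$ and (3.17) gives $h=0$. The constraint (2.3) then forces $K=0$ and $\rho=0$. Equality therefore holds only for the maximally symmetric data.

#### 3.4.2 Choice of edge

Edges with $\mathcal E_{\rm edge}=0$ always exist. Suppose the data extend to a slightly larger ball, where they satisfy the same energy and closeness conditions. Fix a point $o$ near the center, and consider surfaces at geodesic distance $r_0+f(\theta)$, where $f$ has no $\ell=1$ part.

The linearization of $f\mapsto(H_{\ge2},V)$ at the background is $f\mapsto(\mathcal Jf_{\ge2},\oint f)$, which is invertible between Hölder spaces. The implicit function theorem therefore provides a unique nearby surface with $H_{\ge2}=0$ and $V=\bar V$. In particular, the least area needed to enclose the volume $\bar V$ is at most $\bar A$.

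By (3.15), this edge minimizes the area at fixed volume to second order. The shape ambiguity within the slice, noted in [8], is thus fixed by an extremization, as it is for a Killing horizon [3].

#### 3.4.3 Round edges

One might instead require the edge to be intrinsically round, but then the area deficit has no definite sign. On the flat unit ball take $h=2r^\ell Y\bar g$, for which $\Phi=\ell(\ell-1)r^{\ell+m-1}$. The displacement $f=-Y$ makes the edge round to first order, and gives $\delta H=-\ell(\ell-1)Y$. Hence

$$
P=\frac{m(m-1)\,\ell(\ell-1)}{(\ell+m)(2\ell+m+1)},\qquad X=\frac{\ell^2(\ell-1)}{\ell+m}.\tag{3.19}
$$

There is an area excess precisely when $\ell(2\ell+m+1)>m(m-1)$. For $\ell=2$ this means that the slice has dimension at most five, which is the range of the saddle point theorem in [10]. For large $\ell$ it occurs in every dimension.

## 4 Thermodynamics beyond linear order

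### 4.1 Free conformal energy

The free conformal energy of [7] is $F=H_\zeta-TS_{\rm BH}$, with $T=-\hbar/2\pi$ and $S_{\rm BH}=A/4\hbar G$. The gravitational part of $H_\zeta$ was defined there only through its first variation, $-k\,\delta V/8\pi G$. We take it to be $-kV/8\pi G$ with $k$ held fixed. To second order, (3.15) then says

$$
\Delta F=-\mathcal E_{\rm grav}-\frac{m\,(\Delta V)^2}{16\pi GR^2\bar A}+\mathcal E_{\rm edge}.\tag{4.1}
$$

The free energy is a maximum with respect to the gravitational field and the size of the diamond, as stability at negative temperature requires. It is a minimum with respect to the shape of the edge within the slice. The expectation stated in [7] therefore holds when $\mathcal E_{\rm edge}=0$, and fails for unrestricted edges.

### 4.2 Conformal energy of gravitons

Now let $d=4$, and consider linearized vacuum data. The tensors $E_{ab}$, $K_{ab}$ and $B_{ab}=(\operatorname{curl}K)_{ab}=\epsilon_a{}^{ce}\nabla_cK_{eb}$ are transverse and traceless, and $B_{ab}$ is the magnetic Weyl tensor. For each scalar harmonic, define

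$$
\Phi_E=s^3E_{\nu\nu},\qquad \Pi_E=s^3(\operatorname{curl}B)_{\nu\nu},\qquad \Phi_B=s^3B_{\nu\nu},\qquad \Pi_B=-s^3(\operatorname{curl}E)_{\nu\nu},\tag{4.2}
$$

and $\chi=s^3K_{\nu\nu}$. We also define

$$
\mathcal E_{\rm conf}=\frac1{8\pi G}\sum_{Y,\ \ell\ge2}\frac1{jJ}\sum_{i=E,B}\int_0^{r_0}N\Big(\Pi_i^2+\Phi_i'^2+\frac{j\Phi_i^2}{s^2}\Big)dr.\tag{4.3}
$$

In Appendix B we show that, for any $\Lambda$,

$$
\mathcal E_{\rm grav}=\mathcal E_{\rm conf}+\frac1{16\pi G}\sum_{Y,\ \ell\ge2}\frac1{jJ}\left[k\int_0^{r_0}\Big(\Phi_B^2+\chi'^2+\frac{j\chi^2}{s^2}\Big)dr+\frac{j\,\chi(r_0)^2}{R^2}\right].\tag{4.4}
$$

Since $k\ge0$, it follows that $\mathcal E_{\rm grav}\ge\mathcal E_{\rm conf}$, with equality for time-symmetric data.

### 4.3 Entanglement equilibrium

In flat spacetime $\mathcal E_{\rm conf}$ has a direct quantum meaning. The linearized Bianchi identities $\dot E=\operatorname{curl}B$ and $\dot B=-\operatorname{curl}E$, together with (B.4), give

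$$
\dot\Phi_i=\Pi_i,\qquad \dot\Pi_i=\Phi_i''-j\Phi_i/r^2.
$$

Thus $\varphi_i=\sum_Y\Phi_iY/(r\sqrt{4\pi GjJ})$ are two massless scalar fields without $\ell=0,1$ modes. They are canonically normalized, since for compactly supported data (4.3) with $N$ replaced by $1$ is the ordinary energy. By Appendix B, their data in a ball are equivalent to the linearized curvature in that ball. This equivalence between gravitons and scalars in a ball was established by Benedetti and Casini [24].

For a massless scalar, the vacuum modular flow of a ball is the flow of $\zeta$ [25]. The entropy of a coherent state relative to the vacuum in the ball is [26]

$$
S_{\rm rel}=\frac{2\pi}{\hbar}\int_\Sigma\Big[\frac N2\big(\dot\varphi^2+|\nabla\varphi|^2\big)+\frac{\varphi^2}{2R}\Big]dV.\tag{4.5}
$$

Insert $\varphi_i$ and use $(\Phi'-\Phi/r)^2=\Phi'^2-(\Phi^2/r)'$. Integrating by parts cancels the last term in (4.5), and we obtain

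$$
S^{\rm graviton}_{\rm rel}=\frac{2\pi}{\hbar}\,\mathcal E_{\rm conf}.\tag{4.6}
$$

Now include conformal quantum matter through the semiclassical Einstein equation, at leading order in $G\hbar$ with $\epsilon^2\sim G\hbar/R^2$. Its relative entropy is $S^{\rm mat}_{\rm rel}=2\pi\mathcal E_{\rm mat}/\hbar-\Delta S_{\rm mat}$. A coherent displacement does not change the entanglement entropy of the gravitons, so $\Delta S_{\rm gen}=\Delta S_{\rm BH}+\Delta S_{\rm mat}$. For $\mathcal E_{\rm edge}=0$ and fixed $\Lambda$, Eq. (3.15) becomes

$$
\Delta S_{\rm gen}\big|_V=-S^{\rm mat}_{\rm rel}-S^{\rm graviton}_{\rm rel}-\frac{2\pi}{\hbar}\big(\mathcal E_{\rm grav}-\mathcal E_{\rm conf}\big).\tag{4.7}
$$

Each term on the right is non-positive, which gives (1.3). For time-symmetric data the last term vanishes, and the gravitons lower the generalized entropy by exactly their relative entropy, just as conformal matter does.

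## 5 Limiting cases

### 5.1 De Sitter static patch

For the static patch $k=0$ and $\zeta$ is a Killing vector. Let the edge be extremal to first order, so that $\delta H=0$ and $K_{\nu\nu}=0$ there. The first condition also implies $\delta V=0$, by Sec. 3.2.4. In four dimensions, (3.15) and (4.4) reduce to

$$
-\frac{\Delta A}{8\pi G}=\mathcal E_{\rm mat}+\mathcal E_{\rm conf}+O(\epsilon^3).\tag{5.1}
$$

This is the Gibbons-Hawking law with the Killing energy of gravitational waves included, as expected from [3].

This case also shows that (3.18) needs some smallness assumption. Brendle, Marques and Neves [27] constructed time-symmetric data on the hemisphere that agree with de Sitter space near the edge and have $\rho\ge0$, with $\rho>0$ somewhere. The edge has constant mean curvature, yet its area is that of the empty de Sitter horizon.

### 5.2 Small diamonds

A small vacuum diamond with $\Lambda=0$ is described by a constant Weyl tensor. Up to the sign convention for $K$, the data are $h_{ab}=-\frac13C_{acbe}x^cx^e$ and $K_{ab}=\frac23C_{0(ab)c}x^c$. Let $E^2$, $\mathsf H^2$ and $\mathsf F^2$ be the squared norms of $E_{ab}$, of $C_{0abc}$, and of the spatially tracefree part of $C_{abce}$.

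Only $\ell=2$ contributes, with $\Phi\propto r^{m+1}$ and $t\propto r^2$. At fixed volume and with $\mathcal E_{\rm edge}=0$, Eq. (3.15) gives

$$
\bar A-A=\frac{\Omega_{d-2}R^{d+2}}{(d^2-1)(d+3)}\left[\frac{d-2}{2d(d-3)}E^2+\frac{\mathsf H^2}{6}+\frac{\mathsf F^2}{24}\right].\tag{5.2}
$$

This can be checked against the normal coordinate expansions in Secs. 3 and 4 of [8]. For an edge displaced from the geodesic sphere by $wR^3E_{\nu\nu}$, the area and volume formulas given there combine to

$$
\bar A-A=\frac{\Omega_{d-2}R^{d+2}}{d^2-1}\left[\frac{1}{3(d+3)}\Big(\frac{\mathsf F^2}8+\frac{\mathsf H^2}2+\frac{E^2}{2(d-3)}-\frac{E^2}3\Big)+\Big(\frac{2w}3-d\,w^2\Big)E^2\right].\tag{5.3}
$$

The area is least at $w=1/(3d)$, where (5.3) reproduces all three coefficients in (5.2).

In four dimensions the decomposition (4.4) reads

$$
\mathcal E_{\rm grav}=\frac{R^6}{840\,G}\,(E^2+B^2)+\frac{R^6}{2520\,G}\,B^2.\tag{5.4}
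$$

The first term is $\mathcal E_{\rm conf}$, and it is proportional to the Bel-Robinson density sought in [8]. The departure from that density is entirely due to the term in (4.4) proportional to $k$, which measures the failure of $\zeta$ to be a Killing vector.

## 6 Discussion

We have extended the first law of causal diamonds to include the energy of the gravitational field. Once the edge is chosen so that $\mathcal E_{\rm edge}=0$, matter and gravitational waves both reduce its area at fixed volume, and the ratio of the deficit to their total energy tends to $8\pi G$ as the perturbation shrinks.

The finite result is local. It requires closeness to the background in $C^p$ for a large $p$, which we have not tried to optimize, and the constants depend on the background diamond. The quantum statement (4.7) is semiclassical and covers only coherent graviton states in four-dimensional flat spacetime. These restrictions suggest three questions.

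(i) Does (3.18) hold in a $C^2$ neighborhood of the maximally symmetric metric?

(ii) Is there a modification of the maximal volume, agreeing with it at first order, for which the area deficit is exactly the graviton relative entropy? The difference (4.4) depends only on $K_{ab}$.

(iii) Can (4.7) be extended to arbitrary graviton states and to $d>4$? In higher dimensions the graviton is not conformally invariant, so its modular Hamiltonian need not be related to $\mathcal E_{\rm grav}$ in a simple way.

## Appendix A: Proof of the nonlinear first law

We write $\|\cdot\|_i$ for the $C^i$ norm, and $C$ for constants that depend only on the background, $\gamma$ and $p$. Passing to the coordinates (3.16) costs a fixed number of derivatives, as do the other operations below. By taking $p$ large and $\epsilon_0$ small, we may therefore assume that all the perturbations that occur are small in as high a norm as we need.

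Let $W$ be the Riemann tensor of $g$ minus $\lambda(g_{ac}g_{be}-g_{ae}g_{bc})$. Its linearization $\delta W$ is gauge invariant. We first bound $h$ by $W$ and $H_{\ge2}$, and then bound these by the energies.

**Lemma 1.** *In the coordinates (3.16), if $V=\bar V$ then*

$$
\|h\|_0\le C\big(\|W\|_1+\|H_{\ge2}\|_0\big).\tag{A.1}
$$

*Proof.* In normal coordinates about $o$, the metric is obtained by solving the Jacobi equation along radial geodesics. The coefficients of this equation differ from those of the background by components of $W$. Hence the metric in normal coordinates differs from $\bar g$ by at most $C\|W\|_1$ in $C^1$.

The edge is the graph $r=r_0+f$, so

$$
H=k+\mathcal Jf+O\big(\|W\|_1+\|f\|_2^2\big),\qquad 0=V-\bar V=\oint f\,d\bar A+O\big(\|W\|_1+\|f\|_2^2\big).
$$

The first equation controls the $\ell\ge2$ part of $f$ by elliptic estimates, and the second controls its mean. The $\ell=1$ part is zero by construction. Thus

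$$
\|f\|_1\le C\big(\|H_{\ge2}\|_0+\|W\|_1+\|f\|_2^2\big).
$$

Since $\|f\|_2^2\le C\|f\|_1\|f\|_3$ and $\|f\|_3$ is small, the last term can be absorbed on the left. Finally, passing from normal coordinates to (3.16) changes the metric by at most $C\|f\|_1$ in $C^0$. $\square$

The energies control the fields only in weak norms, with weights that may degenerate at the center and at the edge. The following interpolation inequality converts this into pointwise control.

**Lemma 2.** *Fix $i,q\ge0$ and $\vartheta<1$, and let $n$ be sufficiently large. Let $U$ be a tensor field on $\Sigma$ with $\|U\|_n\le1$. Suppose that, for some $\sigma\le1$,*

$$
\Big|\int_\Sigma U\cdot\phi\;d\bar V\Big|\le\sigma\,\tau^{-q}\|\phi\|_4\tag{A.2}
$$

*for all small $\tau>0$ and all smooth $\phi$ supported in the shell $\tau\le r\le r_0-\tau$. Then $\|U\|_i\le C\sigma^\vartheta$.*

*Proof.* Work in background normal coordinates. Every $x\in\Sigma$ is within $2\tau$ of the center of a coordinate ball of radius $\tau$ contained in the shell. Let $T$ be the Taylor polynomial of $U$ at $x$, of degree $n-1$, and let $|T|$ be its supremum on that ball. There $U-T=O(\tau^n)$.

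Take $\phi$ to be $T$ times a non-negative bump function scaled to the ball. After rescaling by $\tau$, all norms on polynomials of degree less than $n$ are equivalent. Hence (A.2) gives

$$
\tau^{m+1}|T|^2\le C\big(\sigma\tau^{-q-4}+\tau^{m+1+n}\big)|T|.
$$

For $i'\le i$ and $q'=q+m+5$, it follows that

$$
\tau^{i'}|\partial^{i'}U(x)|\le C|T|\le C\big(\sigma\tau^{-q'}+\tau^n\big).
$$

Choosing $\tau$ to be a small multiple of $\sigma^{1/(n+q')}$ yields $\|U\|_i\le C\sigma^{(n-i)/(n+q')}$. The exponent exceeds $\vartheta$ for large $n$. $\square$

*Proof of the law.* Set $\vartheta=\sqrt{2\gamma/3}$, so that $\frac23<\vartheta^2<1$. Define

$$
M=\int_\Sigma N(\mathcal R-2\Lambda)\,dV,\qquad \mathcal S=M+P[h]+X[H]=16\pi G\,\mathcal E,\qquad y=\|h\|_0.
$$

By hypothesis $\mathcal R-2\Lambda\ge0$, and $N\ge\tau/C$ on the shell. So $\mathcal R-2\Lambda$ satisfies (A.2) with $\sigma=CM$. The field $h$ satisfies it with $\sigma=Cy$. On the edge, $X[H]$ is equivalent to the squared $W^{-1,2}$ norm of $H_{\ge2}$, and ordinary Sobolev interpolation applies. Hence

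$$
\|\mathcal R-2\Lambda\|_3\le CM^\vartheta,\qquad \|h\|_5\le Cy^\vartheta,\qquad \|H_{\ge2}\|_0\le C\mathcal S^{\vartheta/2}.\tag{A.3}
$$

Next we correct $h$ so that it satisfies the linearized vacuum constraint. Let $z=M^\vartheta+y^{2\vartheta}$. Since $\delta\mathcal R[h]$ differs from $\mathcal R-2\Lambda$ by terms at least quadratic in $h$, (A.3) gives $\|\delta\mathcal R[h]\|_3\le Cz$. We solve

$$
\delta\mathcal R[2v\bar g]=-2m\big(\nabla^2+(m+1)\lambda\big)v=\delta\mathcal R[h].
$$

To do so, extend the source to a slightly larger ball on which the operator has no Dirichlet zero mode, and solve the Dirichlet problem there. Schauder estimates give $\|v\|_3\le Cz$. The field $h_0=h-2v\bar g$ obeys $\delta\mathcal R[h_0]=0$. Since $P^{1/2}$ is a seminorm bounded by the $C^3$ norm,

$$
P[h_0]^{1/2}\le\mathcal S^{1/2}+Cz.\tag{A.4}
$$

We claim that $\delta W[h_0]$ satisfies (A.2) with $\sigma=CP[h_0]^{1/2}$ and with $q$ depending only on $d$. Its $\ell\le1$ parts vanish, by Sec. 3.2.4. Each remaining harmonic can be computed in Regge-Wheeler gauge. There the metric components are $t$, $\beta$, $\psi$ and $\alpha$. By (3.9) and (3.10), the last two are linear combinations of $\Phi/J$, $\Phi'/J$ and $\Phi''/J$. On the shell, the coefficients and their derivatives are bounded by a fixed power of $1/\tau$, uniformly in $\ell$.

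The operator $\delta W$ is of second order, so at most four integrations by parts move all derivatives onto the test field. The Cauchy-Schwarz inequality then gives, for some $q_1$,

$$
\Big|\int\delta W[h_0]\cdot\phi\,d\bar V\Big|\le C\tau^{-q_1}\|\phi\|_4\left[\int_\tau^{r_0-\tau}\Big(\sum_Y\frac{\Phi^2}{J^2}+\sum_{\mathbb V}\beta^2+\sum_{\mathbb T}t^2\Big)dr\right]^{1/2}.
$$

By (2.6), the integral in brackets is at most $CP[h_0]$ times a fixed power of $1/\tau$. This proves the claim.

Lemma 2 and (A.4) now imply

$$
\|W\|_1\le\|\delta W[h_0]\|_1+Cz\le C\big(\mathcal S^{1/2}+z\big)^\vartheta.
$$

Inserting this and (A.3) in Lemma 1, and using $M^{\vartheta^2}\le\mathcal S^{\vartheta/2}$, we get

$$
y\le C\big(\mathcal S^{\vartheta/2}+y^{2\vartheta^2}\big).
$$

Since $2\vartheta^2>1$ and $y$ is small, the last term can be absorbed. Therefore $y\le C\mathcal S^{\vartheta/2}$, and

$$
\|h\|_5\le C\mathcal S^{\gamma/3},\qquad z\le C\mathcal S^{2\gamma/3}.\tag{A.5}
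$$

This is the second inequality in (3.17).

Finally, because $V=\bar V$ and $\bar g$ is a stationary point of $I$, Taylor's theorem gives

$$
M+2(A-\bar A)=Q[h]+O(\|h\|_2^3)=Q[h_0]+O(\mathcal S^\gamma).
$$

We evaluate $Q[h_0]$ with (3.13). The field $h_0$ differs from $h$ by $O(z)$ in $C^3$, and we have $\delta H[h_0]=H-k+O(z)$ and $\delta V[h_0]=O(z)$. By (A.5), $Q[h_0]=-P[h]+X[H]+O(\mathcal S^\gamma)$. Hence

$$
2(\bar A-A)=M+P[h]-X[H]+O(\mathcal S^\gamma).
$$

Dividing by $16\pi G$ and using (2.3) gives the first inequality in (3.17). $\square$

## Appendix B: Gravitational energy in four dimensions

Here $m=2$ and $J=j-2$. For any symmetric tensor $S$ we have $(\operatorname{curl}S)_{\nu\nu}=\epsilon^{AB}D_AS_{B\nu}$. Comparing (2.5) with (4.2) gives $\Phi=-\Phi_E$ and $\Pi_B^2=jJ^2\beta^2/4$, so

$$
P=\sum_Y\frac{2}{jJ}\int_0^{r_0}N\Big(\Phi_E'^2+\frac{j\Phi_E^2}{s^2}+\Pi_B^2\Big)dr.\tag{B.1}
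$$

It remains to evaluate the kinetic term. Let $\mathring K_{AB}$ be the tracefree part of $K_{AB}$. For traceless $K$, the momentum constraint reads

$$
s^{-3}(s^3K_{\nu\nu})'+D^AK_{\nu A}=0,\qquad s^{-3}(s^3K_{\nu A})'+D^B\mathring K_{AB}-\tfrac12D_AK_{\nu\nu}=0.\tag{B.2}
$$

For $\ell\le1$ we have $\mathring K_{AB}=0$, and (B.2) has no nonzero solution bounded at the origin. For $\ell\ge2$ it determines $\mathring K_{AB}$, whose norm satisfies $\oint|\mathring K|^2=(2s^2/J)\oint|D^B\mathring K_{AB}|^2$. We also use

$$
K_{ab}K^{ab}=\tfrac32K_{\nu\nu}^2+2K_{\nu A}K_\nu{}^A+|\mathring K|^2.
$$

In the vector sector $K_{\nu\nu}=0$ and $K_{\nu A}=\pm\Phi_B\mathbb V_A/(\sqrt j\,s^2)$. Then

$$
\begin{aligned}
\frac{jJ}{2}\,s^2\oint K_{ab}K^{ab}\,d\Omega&=(\Phi_B'+\eta\Phi_B)^2+\frac{J\Phi_B^2}{s^2}\\
&=\Phi_B'^2+\frac{j\Phi_B^2}{s^2}+(\eta\Phi_B^2)'-\lambda\Phi_B^2.
\end{aligned}\tag{B.3}
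$$

Multiply by $N$ and integrate. By (2.2), the last two terms give $\int(s'/R-\lambda N)\Phi_B^2\,dr=\frac k2\int\Phi_B^2\,dr$.

In the scalar sector $K_{\nu\nu}=\chi Y/s^3$, and (B.2) gives $K_{\nu A}=\chi'D_AY/(js)$. From

$$
B_{A\nu}=\epsilon_A{}^B\big(D_BK_{\nu\nu}-K_{\nu B}'-2\eta K_{\nu B}\big)
$$

we find

$$
\Pi_E=s^3(\operatorname{curl}\operatorname{curl}K)_{\nu\nu}=-\chi''+\frac{j\chi}{s^2}.\tag{B.4}
$$

This identity holds for any transverse traceless tensor. Equation (B.2) also shows that such a tensor is determined, locally in $r$, by its $\nu\nu$ component and that of its curl.

The norm of $K$ in this sector is

$$
\begin{aligned}
\frac{jJ}{2}\,s^2\oint K_{ab}K^{ab}\,d\Omega&=\Big(\chi''+\eta\chi'-\frac{j\chi}{2s^2}\Big)^2+\frac{J\chi'^2}{s^2}+\frac{3jJ\chi^2}{4s^4}\\
&=\Pi_E^2+\Big(\eta\chi'^2+\frac{j\chi\chi'}{s^2}+\frac{j\eta\chi^2}{2s^2}\Big)'-\lambda\Big(\chi'^2+\frac{j\chi^2}{s^2}\Big),
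\end{aligned}\tag{B.5}
$$

where the second line follows by expanding and using $\eta'=-1/s^2=-\eta^2-\lambda$. After multiplication by $N$, the total derivative integrates to

$$
\frac1R\int_0^{r_0}\Big(s'\chi'^2+\frac{j\chi\chi'}{s}+\frac{js'\chi^2}{2s^2}\Big)dr=\int_0^{r_0}\frac{s'}{R}\Big(\chi'^2+\frac{j\chi^2}{s^2}\Big)dr+\frac{j\chi(r_0)^2}{2R^2}.\tag{B.6}
$$

The factor $s'/R$ again combines with $-\lambda N$ to give $k/2$. Adding (B.1) to the contributions of (B.3) and (B.5), and dividing by $16\pi G$, yields (4.4).
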